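\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\les}{\lesssim}
\newcommand{\HS}{{\rm HS}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ul}{\underline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Benjamin Equation below $H^{-3/4}$]{Global Well-posedness for the Benjamin Equation below $H^{-3/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cauchy problem for the Benjamin equation is globally well-posed in $H^s(\R)$ for every $s>-4/5$. This passes the index $-3/4$, below which the solution map is not smooth. The main new tool is an $L^2$ bound, linear in time, for the linearized defocusing cubic Schr\"odinger flow.
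\end{abstract}
\maketitle

\section{Introduction}

We study real solutions of the initial value problem for the Benjamin equation
\begin{equation}\label{Ben}
\left\{\begin{array}{l}
\partial_tu-\gamma\partial_xu+\alpha\mathcal H\partial_x^2u+\beta\partial_x^3u+\partial_x(u^2)=0,\quad (x,t)\in\R\times\R,\\
u(x,0)=u_0(x).
\end{array}\right.
\end{equation}
The coefficients are real, $\beta\ne0$, and $\mathcal H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. Benjamin \cite{B} introduced the equation for long waves on the interface between two fluids with strong surface tension. For $\alpha=0$ it is the KdV equation.

Linares \cite{L} proved global well-posedness in $L^2$. For $s>-3/4$, the local theory in $H^s$ goes back to Kozono-Ogawa-Tanisaka \cite{KOT}, and a global theory is in Li-Wu \cite{LW}. Chen-Guo-Xiao reached the endpoint.

\begin{theorem}[\cite{CGX}]\label{old}
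Let $\alpha\beta\ne0$. Then \eqref{Ben} is globally well-posed in $H^s(\R)$ for $s\ge-3/4$. For $s<-3/4$ the solution map is not $C^3$ at the origin.
\end{theorem}

To our knowledge no lower Sobolev index has been reached since. The second assertion excludes Picard iteration, but it does not exclude continuous dependence. For KdV, uniform continuity fails below $-3/4$ \cite{CCT}, and yet Killip-Vi\c{s}an \cite{KV} proved well-posedness in $H^{-1}$, which is optimal \cite{Mo}. Their proof uses commuting flows, and none are known for \eqref{Ben} when $\alpha\neq0$. Earlier, Liu \cite{Liu} had obtained a priori bounds for KdV down to $s=-4/5$. Ifrim-Laurens \cite{IL} proved local a priori $H^{-1}$ bounds for spatially localized perturbations of KdV. Neither work estimates differences of solutions. The method of Chapouto-Correia-Ramos \cite{CCR} does not use integrability, but on the $H^s$ scale it requires $s>-3/4$.

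Our first aim is to cross this threshold for \eqref{Ben}.

\begin{theorem}\label{main}
Let $-4/5<s<-3/4$. For every $T>0$, the solution map of \eqref{Ben} on $H^\infty(\R)$ extends uniquely to a continuous map from $H^s(\R)$ to $C([-T,T];H^s(\R))$. The resulting solutions lie in $L^2_{\rm loc}(\R^2)$, satisfy \eqref{Ben} in the sense of distributions, and obey
\[
\|u(t)\|_{H^s}\le C(1+|t|)^{16}\|u_0\|_{H^s},
\]
where $C$ depends only on $s,\alpha,\beta$ and an upper bound for $\|u_0\|_{H^s}$.
\end{theorem}

Together with Theorem \ref{old}, this gives global well-posedness for all $s>-4/5$. We do not claim that $-4/5$ is optimal; the range $-1\le s\le-4/5$ is left open.

The obstruction below $-3/4$ is the self-interaction of a wave packet. As in \cite{CCT}, a packet of frequency $N$ follows the defocusing cubic Schr\"odinger equation, for a rescaled time of about $N^{-3-4s}$. Gronwall's inequality therefore loses a factor which is exponential in a power of $N$. Our second aim is to replace this exponential by a linear function.

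\begin{theorem}\label{nls}
There is $c_0>0$ with the following property. Let $T\ge1$, and let $\psi,\varphi\in C([0,T];H^2(\R))\cap W^{1,1}([0,T];L^2(\R))$ satisfy
\[
\psi_t=i(\psi_{xx}-2|\psi|^2\psi)+f,\qquad
\varphi_t=i(\varphi_{xx}-4|\psi|^2\varphi-2\psi^2\bar\varphi)+h .
\]
If $\|\psi\|_{L^\infty_tL^2_x}\le c_0$ and $T\|f\|_{L^1_tL^2_x}\le1$, then
\[
\|\varphi\|_{L^\infty_tL^2_x}\les T\big(\|\varphi(0)\|_2+\|h\|_{L^1_tL^2_x}\big).
\]
\end{theorem}

By scaling, the defocusing flow on the ball of radius $r$ in $L^2(\R)$ thus has Lipschitz constant $O(1+r^4|t|)$. On the circle, the differential of the flow can be estimated in Birkhoff coordinates; see Choi \cite{Ch}. We have not found such a bound on the line in the literature.

Several of our tools are borrowed. The Lax pair is that of Zakharov-Shabat \cite{ZS}. The Miura map was used at this regularity by Buckmaster-Koch \cite{BK}. Frequency-dependent time intervals in $U^2$ spaces come from Koch-Tataru \cite{KT}, Christ-Holmer-Tataru \cite{CHT} and \cite{Liu}. The correction terms in the energy follow the I-method \cite{CKSTT,CGX}. Summing $H^{-1}$ energies over a parameter is due to Killip-Vi\c{s}an-Zhang \cite{KVZ}, and the final limit is a Bona-Smith argument \cite{BS}. We also use the standard consequence of the contraction theory and $L^2$ conservation \cite{L,CGX} that the solution map is global and smooth on $H^k$ for $k\ge0$.

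We close with notation. Throughout,
\[
\sigma=s+1=\tfrac15+\delta,\qquad \vartheta=\tfrac15-\delta,\qquad 0<\delta<\tfrac1{20},
\]
and implicit constants may depend on $\delta$. We write $D=-i\partial_x$ and $\|f\|_{H^r_\kappa}=\|(\kappa^2+D^2)^{r/2}f\|_2$. The function $\chi$ is smooth and even, with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. The letters $K,M,N,\Delta$ denote powers of $2$. The projection onto a set $E$ of frequencies is $\Pi_E$, and $\dot P_M$ is the projection onto $M\le|\xi|<2M$. We put $P_1=\sum_{M\le1}\dot P_M$, $P_N=\dot P_N$ for $N\ge2$, and $\tilde P_N=P_{N/2}+P_N+P_{2N}$. For three frequencies with sum zero, $\xi_*$ is their largest modulus; it belongs to the one whose sign differs from the other two.

\section{Dyadic Estimates for Local Well-posedness}

With $\nu=-\alpha/\beta$, the function $q(x,t)=-\frac1{3\beta}u(x-\gamma t/\beta,t/\beta)$ solves
\begin{equation}\label{q}
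q_t=i\omega(D)q+6qq',\qquad \omega(\xi)=\xi^3+\nu\xi|\xi|.
\end{equation}
The rescaled function $q^\lambda=\lambda^2q(\lambda x,\lambda^3t)$ solves \eqref{q} with $\lambda\nu$ in place of $\nu$. Until Section 6 we assume $|\nu|\le1$. When $\xi_1+\xi_2+\xi_3=0$,
\begin{equation}\label{res}
\sum\xi_i|\xi_i|=\frac{2\xi_1\xi_2\xi_3}{\xi_*},\qquad
\sum\omega(\xi_i)=\xi_1\xi_2\xi_3\Big(3+\frac{2\nu}{\xi_*}\Big).
\end{equation}

\begin{lemma}[Miura variable]\label{miura}
Let $\kappa\ge1$ and $\|q\|_{H^{-1}_\kappa}\ll1$. There is a unique small $w\in L^2$ with $q=w'+2\kappa w+w^2$. The map $q\mapsto w$ is bi-Lipschitz from $H^{\rho-1}_\kappa$ to $H^\rho_\kappa$ for $\rho\in\{0,\sigma\}$, uniformly in $\kappa$, and smooth from $H^k$ to $H^{k+1}$. The operator $G=(\partial+2\kappa+2w)^{-1}$ maps $H^{-1}_\kappa$ to $L^2$ with norm $O(1)$. If $q$ is a smooth solution of \eqref{q}, then
\begin{equation}\label{w}
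w_t=i\omega(D)w+\cN_2(w,w)+\cN_3(w,w,w)+\cR(w),
\end{equation}
where
\[
\cN_2(f,g)=6\kappa(fg)'+\nu B(f,g),\quad \cN_3(f,g,h)=2(fgh)',\quad \cR(w)=-2\nu G\big(wB(w,w)\big),
\]
and $B$ has symbol $\frac{i\xi}{2\kappa+i\xi}\,\frac{2\xi_1\xi_2}{\xi_*}$, with $\xi=\xi_1+\xi_2$.
\end{lemma}

\begin{proof}
We have $\|fg\|_{H^{\rho-1}_\kappa}\les\kappa^{\rho-1/2}\|f\|_2\|g\|_2$. Hence $w=(\partial+2\kappa)^{-1}(q-w^2)$ is solved by contraction and $G$ is given by a Neumann series. Higher regularity follows from the same equation. For $\nu=0$, \eqref{w} is the classical Gardner equation. The remaining term of \eqref{q} is $\nu\mathcal Lq$ with $\mathcal L=\partial|D|$, and by \eqref{res},
\[
\mathcal Lq-(\partial+2\kappa+2w)\mathcal Lw=\mathcal L(w^2)-2w\mathcal Lw=(\partial+2\kappa)B(w,w).
\]
Applying $G$ gives \eqref{w}.
\end{proof}

Let $W(t)=e^{it\omega(D)}$, and call $W(-t)f(t)$ the profile of $f$. The spaces $U^2(J)$ and $V^2(J)$ are defined through the profile, and $[f]$ denotes its $2$-variation. Put
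\[
\|f\|_J=\|f\|_{U^2(J)},\qquad \|F\|_J^*=\sup\Big\{\Big|\int_J\!\int F\bar g\Big|:\ \|g\|_{V^2(J)}\le1\Big\}.
\]
We use the following facts; see \cite[Section 2]{HHK} and \cite{KT}.
\begin{itemize}
\item[(U1)] $U^2\subset V^2\subset U^4$, $\|F\|^*_J\les\|F\|_{L^1_JL^2_x}$, and
$\|f\|_J\les\|f(\inf J)\|_2+\|(\partial_t-i\omega(D))f\|_J^*$.
\item[(U2)] For projections $\Pi_j$ onto disjoint sets, $\sum\|\Pi_jf\|_J^2\le\|f\|_J^2$ and $\|\sum\Pi_jg_j\|_{V^2}^2\les\sum\|g_j\|_{V^2}^2$. By duality, $\sum(\|\Pi_jF\|_J^*)^2\les(\|F\|_J^*)^2$.
\item[(U3)] If $Q_{<L}$ applies $\chi(D_t/L)$ to the profile and $Q_{\ge L}=1-Q_{<L}$, then $\|Q_{\ge L}f\|_{L^2(\R^2)}\les L^{-1/2}[f]$.
\item[(U4)] A linear operator bounded by $C_2$ on $U^2$ and by $C_4\ge C_2$ on $U^4$ is bounded by $O(C_2+C_2\log(C_4/C_2))$ on $V^2$.
\end{itemize}

Let $T_N$ be the largest power of $2$ not exceeding $N^\vartheta$, and let $\cJ_N$ be the partition of $[0,1]$ into $T_N$ equal intervals. Set $N_0=2^{10}$. For $\rho\in\{0,\sigma\}$ and $N\ge N_0$ define
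\begin{align*}
\|f\|_{S^\rho}&=\|f\|_{L^\infty_tL^2_x}+\sup_{K\ge1}\max_{J\in\cJ_K}K^\rho\|P_Kf\|_J
+\sup_{M\le1}M^{-1/2}\|\dot P_M(f-W(t)f(0))\|_{[0,1]},\\
\|F\|_{Y_N}&=\sum_{J\in\cJ_N}\|\tilde P_NF\|_J^*,\qquad
\|F\|_{Y_0}=\sup_{M\le N_0}M^{-1/2}\|\dot P_MF\|^*_{[0,1]}.
\end{align*}
We estimate $Y_N$ by pairing with a \emph{test function}, whose $V^2(J)$ norm is at most $1$ for each $J\in\cJ_N$. We also put $e_N=N^{-1/5+\delta/2}$, so that $T_Ne_N\le N^{-\delta/2}$.

Two functions with frequencies $O(K)$ are called \emph{transversal} if the moduli of their frequencies differ by $\gtrsim K$.

\begin{lemma}[linear and bilinear estimates]\label{free}
Let $|J|\le1$. Then
\begin{equation}\label{str}
\|P_Kf\|_{L^4_JL^\infty_x}\les K^{-1/4}\|f\|_{V^2(J)},\qquad \|P_Kf\|_{L^\infty_xL^2_J}\les K^{-1}\|f\|_J .
\end{equation}
Transversal $f,g$ satisfy $\|fg\|_{L^2_JL^2_x}\les K^{-1}\|f\|_J\|g\|_J$. If $f,g$ have positive frequencies $\sim K$, then
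\begin{equation}\label{bil}
\big\||D|^{1/2}(f\bar g)\big\|_{L^2_JL^2_x}\les K^{-1/2}\|f\|_J\|g\|_J .
\end{equation}
In both bilinear estimates one factor may be measured in $V^2(J)$, at the cost of $\log 2K$.
\end{lemma}

\begin{proof}
Bounded $K$ is covered by Bernstein's inequality. For large $K$ we have $|\omega''|\sim K$ and $\omega'\sim K^2$ on $|\xi|\sim K$. For free waves, \eqref{str} is then the usual Strichartz and smoothing estimate \cite{KPV}. The bilinear bounds follow from Plancherel's theorem and the change of variables $(\xi_1,\xi_2)\mapsto(\xi_1\pm\xi_2,\omega(\xi_1)\pm\omega(\xi_2))$. Its Jacobian $|\omega'(\xi_1)-\omega'(\xi_2)|$ is $\gtrsim K^2$ in the first case and $\sim K|\xi_1-\xi_2|$ in the second. These estimates pass to atoms. The last assertion follows from (U4), since Bernstein's inequality gives a $U^4$ bound polynomial in $K$.
\end{proof}

Sum these estimates over $J\in\cJ_K$. For functions of unit $S^0$ norm, one of which may be replaced by a test function, we obtain on $[0,1]\times\R$
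\begin{equation}\label{sum}
\|P_Kf\|_{L^4_tL^\infty_x}\les K^{-1/5-\delta/4},\qquad
\|fg\|_{L^2_{t,x}}\les K^{-9/10-\delta/4}\quad(f,g\text{ transversal}).
\end{equation}
All these norms are invariant under translations in $x$ and stable under bounded Fourier multipliers.

Two interactions cannot be treated as errors. For $N\ge N_0$ let $\ell_N[f]$ be the part of $f(0)$ with frequencies $|\xi|<2M_N$, where $M_N\sim N^{-6/5}$ is dyadic, and put
\[
\cM_2^N(f,g)=6\kappa\big(\ell_N[f]\,g'+\ell_N[g]\,f'\big).
\]
Let $\cM_3^N$ be the part of $\cN_3$ in which all inputs have $N/8\le|\xi|<16N$ and exactly two of them have the sign of the output.

\begin{lemma}[quadratic interactions]\label{quad}
For $\rho\in\{0,\sigma\}$ and $N\ge N_0$,
\[
\|\cN_2(f,g)\|_{Y_0}+e_N^{-1}N^\rho\|(\cN_2-\cM_2^N)(f,g)\|_{Y_N}\les\kappa\big(\|f\|_{S^0}\|g\|_{S^\rho}+\|f\|_{S^\rho}\|g\|_{S^0}\big).
\]
\end{lemma}

\begin{proof}
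Pair with a test function, and localize all three functions by sign and by homogeneous dyadic size. Call the pieces $f_1,f_2,f_3$, with sizes $M\les K\sim K$. The symbol of $\cN_2$ is then a sum of two products of one-variable multipliers, and it is $O(\kappa K\min(1,|\xi|))$ at output frequency $\xi$. This settles bounded $K$. For large $K$, one input has size $\sim K$ and supplies the factor $K^{-\rho}$. So we may normalize the inputs in $S^0$.

Extend $f_1$ outside $[0,1]$ by free waves, and $f_2,f_3$ by zero. By \eqref{res}, the integral of $\prod Q_{<L}f_i$ vanishes for $L=cK^2M$ with $c$ small. Thus $\iint f_1f_2f_3$ equals
\[
\iint Q_{\ge L}f_1\,f_2f_3+\iint Q_{<L}f_1\,Q_{\ge L}f_2\,f_3+\iint Q_{<L}f_1\,Q_{<L}f_2\,Q_{\ge L}f_3 .
\]
We have $[f_2],[f_3]\les K^{1/10}$. As $Q_{<L}$ averages time translates of the profile, \eqref{sum} applies to the remaining products. Use its second bound in the last two terms if $M\ll K$, and its first bound otherwise. With (U3) this gives
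\begin{equation}\label{tri}
K\Big|\iint f_1f_2f_3\Big|\les M^{-1/2}[f_1]K^{-1/5}+M^{-1/2}K^{-4/5}+K^{-3/5}1_{M\sim K}.
\end{equation}
We have $[f_1]\les M^{1/2}$ if $M\ge1$. The same holds if $M<1$ and $f_1$ is an input, by the last term of the $S^0$ norm. In these cases \eqref{tri} is $O(K^{-1/5})$ provided $M\gtrsim K^{-6/5}$. If $M<1$ and $f_1$ is the test function, then $[f_1]\les1$ and the symbol has an extra factor $M$, so the contribution is $O(\kappa M^{1/2}K^{-1/5})$. These bounds sum as claimed.

There remains the part $f_{\rm lo}$ of one input with $|\xi|<2M_N$, the other input having size $\sim N$. By Bernstein's inequality and the definition of $S^0$,
\[
N\|f_{\rm lo}(t)-f_{\rm lo}(0)\|_\infty\les NM_N\sim N^{-1/5}.
\]
Also, the symbol of $\cN_2(f_{\rm lo},g)-6\kappa f_{\rm lo}g'$ is $O(\kappa M_N)$. So the difference from $\cM_2^N$ is acceptable in $L^1_tL^2_x$.
\end{proof}

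\begin{lemma}[cubic interactions]\label{cub}
Suppose that two of $f_1,f_2,f_3$ have unit $S^\sigma$ norm and the third has unit $S^\rho$ norm. Then
\[
\|\cN_3(f_1,f_2,f_3)\|_{Y_0}\les1,\qquad \|(\cN_3-\cM_3^N)(f_1,f_2,f_3)\|_{Y_N}\les e_NN^{-\rho}.
\]
\end{lemma}

\begin{proof}
By \eqref{sum}, $\|f_1f_2f_3\|_{L^1_tL^2_x}\les1$, which gives the first bound. For the second, pair with a test function and let $K\gtrsim N$ be the largest of the four sizes.

If two sizes are $\ll K$, there are two transversal pairs, and \eqref{sum} gives $NK^{-9/5-\rho}$. Otherwise three sizes are $\sim K$, and the inputs supply $K^{-\sigma-\rho}$. Since $\cM_3^N$ has been removed, either two moduli have ratio at least $4$, or one modulus is the sum of the other three. After cutting into intervals of length $cK$, one pair is therefore transversal. The other pair contains a function of size $\sim K$, which we put in $L^4_tL^\infty_x$. This gives $NK^{-11/10-\sigma-\rho}$. Both bounds sum to $O(N^{-3/10-\rho})$.
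\end{proof}

\begin{lemma}[remainder]\label{rem}
Let $\|w\|_{L^\infty_tL^2_x}\ll1$ and $\|w\|_{S^\sigma}\le1$. Then
\begin{equation}\label{R1}
\|\cR(w)\|_{L^1_tL^2_x}\les|\nu|\kappa^{-2/5}\|w\|_{S^0}^3 .
\end{equation}
Moreover, $F=\cR'(w)\mu$ satisfies
\[
\|F\|_{Y_0}+e_N^{-1}N^{\sigma}\|F\|_{Y_N}\les\|w\|_{S^\sigma}^2\|\mu\|_{S^0},
\]
and so does $F=\cR(w)$, with $\mu=w$.
\end{lemma}

\begin{proof}
The factor $i\xi/(2\kappa+i\xi)$ in $B$ is a convolution with a measure of mass at most $2$. The factor $2\xi_1\xi_2/\xi_*$ is smooth when $\xi_1\xi_2>0$. When $\xi_1\xi_2<0$ it equals $-2\min|\xi_i|=|\xi_1+\xi_2|-|\xi_1|-|\xi_2|$. Hence, on pieces of fixed signs and dyadic sizes, $B(f,g)$ is a superposition of products of translates of $f$ and $g$, with total mass bounded by a constant times the smaller size.

Decompose $h=f_1B(f_2,f_3)$ into pieces with largest size $K$ and median size $K'$, cutting further into intervals of length $cK$ if all sizes are comparable. The mass is $O(K')$. Normalize the $f_i$ in $S^0$.

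Let $h^0$ collect the pieces with $K\les1$ and those in which the largest and smallest factors are transversal. By \eqref{sum}, such a piece has $L^1_tL^2_x$ norm $\les K'K^{-9/10}K'^{-1/5}\le K^{-1/10}$. If two of the $f_i$ are normalized in $S^\sigma$, its $L^1_{t,x}$ norm is $\les K'^{1-\sigma}K^{-9/10}\le K^{-1/10}$.

In the other pieces the three moduli nearly coincide, so the output has frequency $\sim K$. Their sum $h_K$ obeys $\|h_K\|_{L^1_tL^2_x}\les K^{3/5-\delta/2}$. Consequently
\[
\|h\|_{L^1_tH^{-1}_\kappa}\les\kappa^{-1}+\sum_K\frac{K^{3/5}}{\kappa+K}\les\kappa^{-2/5},
\]
which proves \eqref{R1}.

Next, $Gh=(\partial+2\kappa)^{-1}(h-2wGh)$ with $wGh\in L^1_{t,x}$. The derivative of $G$ contributes $-2G(\mu\cR(w))$, and $\mu\cR(w)\in L^1_{t,x}$. So $F$ is $(\partial+2\kappa)^{-1}$ applied to an $L^1_{t,x}$ function plus terms of the type $h_K$. By Bernstein's inequality, $\tilde P_NF$ and $\dot P_MF$ have $L^1_tL^2_x$ norms bounded by $N^{-1/2}+N^{-2/5-\delta/2}\les e_NN^{-\sigma}$ and by $M^{1/2}$, times the stated product of norms.
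\end{proof}

For $t_0\in[0,1]$, let $w^{t_0}$ equal $w$ up to time $t_0$ and continue as a free wave afterwards.

\begin{proposition}[short-time bounds]\label{short}
Let $w$ be a smooth solution of \eqref{w}, and let $\varepsilon$ be small.

{\rm(i)} If $\|w(t)\|_{H^\sigma}+\kappa\|w(t)\|_2\le\varepsilon$ on $[0,t_0]$, then $\|w^{t_0}\|_{S^\rho}\les\sup_{t\le t_0}\|w(t)\|_{H^\rho}$ for $\rho\in\{0,\sigma\}$.

{\rm(ii)} If $\kappa=1$, $\|w\|_{S^\sigma}\le\varepsilon$, and $\mu$ is a smooth solution of the linearization of \eqref{w} at $w$, then
\[
\|\mu\|_{S^0}\les\|\mu\|_{L^\infty_tL^2_x},\qquad \|P_{\le N_0}\mu\|_{L^\infty_tL^2_x}\les\|\mu(0)\|_2+\varepsilon\|\mu\|_{S^0}.
\]
\end{proposition}

\begin{proof}
Let $J\in\cJ_N$, and let $g,g_i$ have frequencies $\sim N$. By \eqref{str},
\begin{equation}\label{onJ}
\begin{split}
N\|\ell g\|_{L^1_JL^2_x}&\les T_N^{-1/2}\|\ell\|_2\|g\|_J\quad\text{for time-independent }\ell,\\
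N\|g_1g_2g_3\|_{L^1_JL^2_x}&\les(N/T_N)^{1/2}\textstyle\prod\|g_i\|_J .
\end{split}
\end{equation}
As $(N/T_N)^{1/2}\les N^{2\sigma}$, this controls $\cM_2^N$ and $\cM_3^N$ on a single $J$. Now (U1) and Lemmas \ref{quad}--\ref{rem} give
\[
\|w^{t_0}\|_{S^\rho}\les\sup_{t\le t_0}\|w(t)\|_{H^\rho}+\big(\kappa\|w^{t_0}\|_{S^0}+\|w^{t_0}\|_{S^\sigma}^2\big)\|w^{t_0}\|_{S^\rho}.
\]
Here the cutoff $1_{[0,t_0]}$ is placed on the test function. These norms are continuous in $t_0$, because the nonlinearity is bounded in $H^\infty$ and $\cR(w)$ is bounded in $L^1_x$. A continuity argument proves (i). The same estimates with $\rho=0$ prove (ii).
\end{proof}

\section{Proof of Theorem \ref{nls}}

We construct a norm for $\varphi$, depending on $\psi$, which is almost conserved for time $T$. By approximation we may take $\psi,\varphi$ smooth in $t$ and Schwartz in $x$, with $f,h$ defined by the equations. Put $\tau=1/T$ and
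\[
\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\ul f=\begin{pmatrix}0&f\\ \bar f&0\end{pmatrix},\quad U=\ul\psi,\quad V=\ul\varphi,\quad
\cD_0=i\Sigma\partial,\quad \cD=\cD_0+U .
\]
For operators $A$ on $L^2(\R;\mathbb C^2)$ let
\[
dA=[\cD,A],\qquad d_0A=[\cD_0,A],\qquad d_1A=\cD A-A\cD_0 .
\]
Each is self-adjoint on the Hilbert-Schmidt class. The resolvent
\[
RA=(d+i\tau)^{-1}A=-i\int_0^\infty e^{-\tau r}e^{ir\cD}Ae^{-ir\cD}\,dr
\]
also makes sense for bounded $A$, as do the resolvents of $d_0$ and $d_1$. Our norm is $\|X\|_\HS$, where
\[
X=RV .
\]

\begin{lemma}[comparison with $L^2$]\label{comp}
If $c_0$ is small, then
\[
\|\varphi\|_2\les\|X\|_\HS\les\tau^{-1}\|\varphi\|_2,\qquad \|\ul fX\|_\HS+\|X\ul f\|_\HS\les\|f\|_2\|X\|_\HS .
\]
\end{lemma}

\begin{proof}
Let $R^0=(d_0+i)^{-1}$. The group $e^{ir\cD_0}$ translates the two components in opposite directions. Hence $X^0=R^0V$ has the off-diagonal kernel with entries
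\begin{equation}\label{ker}
-\tfrac i2e^{-|x-y|/2}\varphi(\tfrac{x+y}2)1_{x>y},\qquad -\tfrac i2e^{-|x-y|/2}\bar\varphi(\tfrac{x+y}2)1_{x<y}.
\end{equation}
So $\|X^0\|_\HS\sim\|\varphi\|_2$ and $\|\ul fX^0\|_\HS+\|X^0\ul f\|_\HS\les\|f\|_2\|\varphi\|_2$. We also have
\[
\int_\R\|\ul fe^{ir\cD_0}A\|_\HS^2\,dr=\|f\|_2^2\|A\|_\HS^2 ,
\]
so $\|\ul fR^0A\|_\HS\les\|f\|_2\|A\|_\HS$, and likewise with $\ul f$ on the right. Now use
\[
X=X^0+R\big(i(1-\tau)X^0-[U,X^0]\big)=X^0+R^0\big(i(1-\tau)X-[U,X]\big).
\]
The first identity gives the upper bound. The second gives
\[
\|\ul fX\|_\HS+\|X\ul f\|_\HS\les\|f\|_2\big(\|\varphi\|_2+\|X\|_\HS+\|[U,X]\|_\HS\big).
\]
Taking $f=\psi$ shows that $\|[U,X]\|_\HS\les c_0(\|\varphi\|_2+\|X\|_\HS)$. The second identity then yields $\|\varphi\|_2\les\|X\|_\HS$, and the last claim follows.
\end{proof}

Let $n=2\operatorname{Re}(\bar\psi\varphi)$, $p=(\tau^2-\partial^2)^{-1}n$ and $g=\tau^2p$.

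\begin{lemma}[time derivative]\label{der}
We have
\[
\tfrac12\tfrac d{dt}\|X\|_\HS^2=\operatorname{Re}\Big\langle X,\ R\big(-\tau^2i\Sigma V-4ig\Sigma U+\ul h-[\ul f,X]\big)\Big\rangle_\HS .
\]
\end{lemma}

\begin{proof}
By the first identity in the last proof, $\|X\|_\HS^2$ is a $C^1$ function of the Schwartz pair $(\psi,\varphi)$. Its derivative in the direction $(f,h)$ gives the last two terms. So we may assume $f=h=0$. Then
\[
\cD_t=[\mathcal P,\cD],\qquad \mathcal P=2i\Sigma\partial^2+U\partial+\partial U-i\Sigma U^2,
\]
where $\mathcal P$ generates a unitary propagator. Linearizing gives $V_t=[\mathcal P,V]-d\mathcal P_1$, where
\[
\mathcal P_1=V\partial+\partial V-i\Sigma n=-d(i\Sigma V)-2i\Sigma n .
\]
For a scalar function $k$ we have $dk=i\Sigma k'$ and $d(i\Sigma k)=-k'-2ik\Sigma U$. Since $n=\tau^2p-p''$, it follows that $d(i\Sigma n)=-(d^2+\tau^2)p'-2ig\Sigma U$. Therefore
\begin{equation}\label{Vt}
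V_t=[\mathcal P,V]+(d^2+\tau^2)\Theta-\tau^2i\Sigma V-4ig\Sigma U,\qquad \Theta=i\Sigma V-2p' .
\end{equation}

Let $\Gamma=(1+\cD^2/\Lambda^2)^{-1}$. Multiplied by $\Gamma$ on both sides, $V$ and the last three terms of \eqref{Vt} are Hilbert-Schmidt. Conjugation by the propagator makes $\cD$, $\Gamma$ and $R$ independent of time and removes $[\mathcal P,V]$. As $R^*R=(d^2+\tau^2)^{-1}$, we get
\[
\tfrac12\tfrac d{dt}\|\Gamma X\Gamma\|_\HS^2=\operatorname{Re}\tr(\Gamma^2V\Gamma^2\Theta)+\operatorname{Re}\big\langle\Gamma X\Gamma,\ \Gamma R(-\tau^2i\Sigma V-4ig\Sigma U)\Gamma\big\rangle_\HS .
\]
It suffices to show that the trace tends to zero, locally uniformly in $t$, as $\Lambda\to\infty$.

The operator $\cD^2+\partial^2$ is bounded. So $\Gamma$ differs from $\Gamma_0=(1-\partial^2/\Lambda^2)^{-1}$ by $O(\Lambda^{-2})$ in operator norm. A product of $V$ or $\Theta$ with $\Gamma$ or $\Gamma_0$ has Hilbert-Schmidt norm $O(\Lambda^{1/2})$. Hence we may replace $\Gamma$ by $\Gamma_0$, with error $O(\Lambda^{-1})$. If $k$ is the even scalar kernel of $\Gamma_0^2$, the resulting trace is
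\[
\iint k(x-y)^2\tr\big(V(y)\Theta(x)\big)\,dx\,dy=2\iint k(x-y)^2\operatorname{Im}\big(\varphi(y)\bar\varphi(x)\big)\,dx\,dy=0 .\qedhere
\]
\end{proof}

Lemma \ref{comp} handles every term here except the one containing $g$.

\begin{lemma}[slow phase rotations]\label{phase}
We have $\|R(g\Sigma U)\|_\HS\les\tau\|X\|_\HS$.
\end{lemma}

\begin{proof}
We use a damped version of the Gelfand-Levitan transformation operator,
\[
\Omega=\tau\int_0^\infty e^{-\tau r}e^{ir\cD}e^{-ir\cD_0}\,dr,\qquad Z=1-\Omega .
\]
Then $\|\Omega\|\le1$, $d_1\Omega=i\tau Z$ and $(d_1+i\tau)Z=U$. Comparison with $(d_0+i\tau)^{-1}U$, whose kernel is as in \eqref{ker}, shows that $Z$ is Hilbert-Schmidt and is $C^1$ in $\psi$.

By finite speed of propagation, the first column $(a,b)$ of the kernel of $Z$ is supported in $y\ge x$. It satisfies
\[
(\partial_x+\partial_y+\tau)a=i\psi(x)b,\qquad (\partial_y-\partial_x+\tau)b=i\bar\psi(x)a-i\bar\psi(x)\delta_0(x-y).
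\]
Thus $a$ and $b$ are absolutely continuous along almost every one of their characteristics in $y>x$, and $b$ has boundary value $\bar\psi/2i$. In $y>x$,
\[
(\partial_x+\partial_y)|a|^2+(\partial_y-\partial_x)|b|^2+2\tau(|a|^2+|b|^2)=0 .
\]
Integrating in $x$, we find that $\varrho(y)=\int(|a|^2+|b|^2)\,dx$ obeys
\begin{equation}\label{rule}
(\partial+2\tau)\varrho=\tfrac12|\psi|^2 .
\end{equation}
The second column obeys the same identity with $-\partial$ in place of $\partial$. So both columns have $L^\infty_yL^2_x$ norm at most $\|\psi\|_2\le1$, and
\begin{equation}\label{Zk}
\|Zk\|_\HS+\|kZ^*\|_\HS\les\|k\|_2\qquad\text{for diagonal matrix functions }k .
\end{equation}

The derivative $Z_1$ of $Z$ in the direction $\varphi$ solves $(d_1+i\tau)Z_1=V\Omega$. On the other hand, $(d_1+i\tau)(X\Omega)=V\Omega+i\tau XZ$. Hence $Z_1=X\Omega-i\tau(d_1+i\tau)^{-1}(XZ)$ and $\|Z_1\|_\HS\le3\|X\|_\HS$. Differentiating \eqref{rule} in the direction $\varphi$ now gives $\|(\partial+2\tau)^{-1}n\|_2\les\|X\|_\HS$. Consequently
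\begin{equation}\label{g}
\|g\|_2+\tau^{-1}\|g'\|_2\les\tau\|X\|_\HS .
\end{equation}

Finally let $k=g\Sigma$ and $A=k-\Omega k\Omega^*=Zk+\Omega kZ^*$. Since $d_0k=ig'$ and $[U,k]=-2g\Sigma U$, we have
\[
dA=-2g\Sigma U+i(Zg'+\Omega g'Z^*)-i\tau(Zk\Omega^*+\Omega kZ^*).
\]
On the Hilbert-Schmidt class, $\|Rd\|\le1$ and $\|R\|\le\tau^{-1}$. So \eqref{Zk} yields $\|R(g\Sigma U)\|_\HS\les\|g\|_2+\tau^{-1}\|g'\|_2$, and \eqref{g} concludes the proof.
\end{proof}

Since $i\Sigma V=\ul{i\varphi}$, the three lemmas give
\[
\tfrac d{dt}\|X\|_\HS\les\big(\tau+\tau^{-1}\|f\|_2\big)\|X\|_\HS+\tau^{-1}\|h\|_2 .
\]
The coefficient of $\|X\|_\HS$ has integral at most $2$ over $[0,T]$. Gronwall's inequality and Lemma \ref{comp} prove Theorem \ref{nls}. \qed

\section{Linearized Estimates for Local Well-posedness}

We now transfer Theorem \ref{nls} to \eqref{w}, by cutting the frequency axis into windows of unit length.

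\begin{proposition}[linearized estimate]\label{lin}
Let $\kappa=1$, and let $w$ be a smooth solution of \eqref{w} on $[0,1]$ with $\|w\|_{S^\sigma}\le\varepsilon\ll1$. Let $\mu$ be a smooth real solution of the linearized equation with $P_1\mu(0)=0$. Then $\|\mu\|_{L^\infty_tL^2_x}\les\|\mu(0)\|_{H^\vartheta}$.
\end{proposition}

\begin{proof}
Normalize $\|\mu\|_{S^0}=1$. We shall prove, for $N\ge N_0$,
\begin{equation}\label{goal}
\|P_N\mu\|_{L^\infty_tL^2_x}\les N^\vartheta\|\tilde P_N\mu(0)\|_2+\varepsilon N^{-\delta/2}.
\end{equation}
With Proposition \ref{short}(ii) this gives $1\les\|\mu(0)\|_{H^\vartheta}+\varepsilon$, and hence the claim.

Fix $N$, and put $T=T_N$ and $\ell=\ell_N[w]$. Then $\|\ell\|_2\le\varepsilon$ and $\|\hat\ell\|_1\les\varepsilon N^{-3/5}$, while $\ell_N[\mu]=0$. Let $y$ and $z$ be the parts of $w$ and $\mu$ with frequencies in $[N/8,16N)$. Below $J$ ranges over $\cJ_N$, so that $\|y\|_J\les\varepsilon N^{-\sigma}$ and $\|z\|_J\les1$.

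\smallskip
\emph{Step 1: choice of windows.}
For $a\in N^{-2}\Z\cap[0,1)$ and $N^{-2}\le\Delta\le1$ let $E_\Delta=\{\xi:\operatorname{dist}(\xi,a+\Z)\le8\Delta\}$. This set meets $O(1)$ of the disjoint sets $[k\Delta,(k+1)\Delta)+\Z$, and each of these is met for a proportion $O(\Delta)$ of the values of $a$. By (U2), the average of $\|\Pi_{E_\Delta}f\|_J^2$ over $a$ is $O(\Delta\|f\|_J^2)$. Hence we can fix $a$ such that, for every $\Delta$,
\begin{equation}\label{cut}
\sum_J\Big(\varepsilon^{-2}N^{2\sigma}\|\Pi_{E_\Delta}y\|_J^2+\|\Pi_{E_\Delta}z\|_J^2\Big)\les\Delta T\log N .
\end{equation}
Let $\xi_j=a+j$. Let $\Pi_j$ project onto the window $[\xi_j,\xi_j+1)$, keeping only the windows that meet $[N,2N)$. Write $y_j=\Pi_jy$ and $z_j=\Pi_jz$.

\smallskip
\emph{Step 2: decoupling.}
We claim that
\begin{equation}\label{win}
\begin{split}
\partial_ty_j&=i\omega(D)y_j+12i\xi_j\ell y_j+6i\xi_j|y_j|^2y_j+F_j,\\
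\partial_tz_j&=i\omega(D)z_j+12i\xi_j\ell z_j+6i\xi_j(2|y_j|^2z_j+y_j^2\bar z_j)+H_j,
\end{split}
\end{equation}
where $F_j,H_j$ have frequencies in $|\xi-\xi_j|\le3$ and
\begin{equation}\label{err}
N^\sigma\sum_J\Big(\sum_j(\|F_j\|_J^*)^2\Big)^{1/2}+\sum_J\Big(\sum_j(\|H_j\|_J^*)^2\Big)^{1/2}\les\varepsilon e_N .
\end{equation}
We treat $H_j$. The proof for $F_j$ is the same with $z$ replaced by $y$, which gains the factor $N^{-\sigma}$.

By Lemmas \ref{quad}--\ref{rem} and (U2), we need only consider $12\Pi_j(\ell z')$ and $6\Pi_j(2|y|^2z+y^2\bar z)'$. For the first, write
\[
\Pi_j(\ell z')-i\xi_j\ell z_j=\ell(\partial-i\xi_j)z_j+[\Pi_j,\ell]\,\Pi_{E_{M_N}}z' .
\]
The first term on the right contributes $O(\varepsilon N^{-3/5})$. By \eqref{onJ}, (U2) and \eqref{cut}, the second contributes
\[
O\Big(\varepsilon T^{-1/2}\sum_J\|\Pi_{E_{M_N}}z\|_J\Big)=O(\varepsilon N^{-1/2}).
\]

In the cubic term, replacing $\partial$ by $i\xi_j$ costs $O(\varepsilon^2N^{-2\sigma})$ in $L^1_tL^2_x$, by \eqref{sum}. Let $f^1,f^2,f^3$ be $y,y,z$ in some order. It remains to bound
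\begin{equation}\label{cross}
\sum_j\xi_j\int_J\!\int\Big(\Pi_j\big(f^1\overline{f^2}f^3\big)-f^1_j\overline{f^2_j}f^3_j\Big)\bar g_j,
\qquad \sum_j\|g_j\|_{V^2(J)}^2\le1,
\end{equation}
where $g_j$ has frequencies in $|\xi-\xi_j|\le3$.

Let $\zeta_1,\zeta_2,\zeta_3$ be the input frequencies, and put $\eta_1=\zeta_1-\zeta_2$, $\eta_3=\zeta_3-\zeta_2$. With $\chi_\Delta=\chi(\eta_1/\Delta)\chi(\eta_3/\Delta)$, insert
\[
1=\chi_{N^{-2}}+\sum_{N^{-2}<\Delta\le1}(\chi_\Delta-\chi_{\Delta/2})+(1-\chi_1).
\]
By Bernstein's inequality, the first piece contributes $O(N^{-1}\varepsilon^2)$ after summing in $J$.

Each other piece, with $\Delta=1$ for the last, is a sum of two products. One factor is a bounded function of one $\eta_i$, supported in $|\eta_i|\gtrsim\Delta$. The other factor is a function of the other variable, and acts by averaging translates. The variable $\eta_1$ is the frequency of $f^1\overline{f^2}$ and, up to sign, of $f^3\bar g_j$; similarly for $\eta_3$. We apply \eqref{bil} to these two pairs, separately in the two terms of \eqref{cross}, and sum in $j$ by (U2). The result is
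\[
N\cdot(N\Delta)^{-1}\log N\prod\|f^i\|_J .
\]

On the support of $\chi_\Delta-\chi_{\Delta/2}$, the four frequencies lie within $4\Delta$ of each other. If one input frequency is outside $E_\Delta$, then all four lie in one window and the two terms of \eqref{cross} cancel. So in this piece we may first replace each $f^i$ by $\Pi_{E_\Delta}f^i$; this is also true for the last piece, as $E_1=\R$. Summing in $J$ by \eqref{cut}, applied to the two factors $y$, and then in $\Delta$, we obtain
\[
\varepsilon^2TN^{-2\sigma}\log^3N\les\varepsilon^2N^{-1/5}.
\]
This proves \eqref{err}.

\smallskip
\emph{Step 3: removal of the third-order dispersion.}
For $\xi>0$ we have $\omega(\xi)=\omega_j(\xi)+(\xi-\xi_j)^3$, where
\[
\omega_j(\xi)=\omega(\xi_j)+c_j(\xi-\xi_j)+b_j(\xi-\xi_j)^2,\qquad c_j\sim N^2,\quad b_j\sim N .
\]
Apply $C(t)=e^{-it(D-\xi_j)^3}$ to \eqref{win}. It carries the spaces adapted to $\omega$ isometrically to those adapted to $\omega_j$.

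The commutator of $C(t)$ with $\xi_j\ell$ has norm $O(NM_N\|\hat\ell\|_1)=O(\varepsilon N^{-4/5})$ on the window. Moving $C(t)$ onto the three factors of a cubic term leaves $C(t)$ applied to a trilinear error with symbol
\[
\xi_j\big(1-e^{3it\eta_1\eta_3(\zeta_1+\zeta_3-2\xi_j)}\big)=\xi_j\eta_1\,m(t,\zeta_1-\xi_j,\zeta_2-\xi_j,\zeta_3-\xi_j),
\]
where $m$ is smooth and independent of $j$. Expand $m$ in a Fourier series on a bounded box. Then apply \eqref{bil} twice, with $|\eta_1|^{1/2}$ on each pair. The error has $\|\cdot\|_J^*$ norm $\les\log N\prod\|f^i_j\|_J$, which is acceptable as in Step 2.

Thus $Cy_j$ and $Cz_j$ satisfy \eqref{win} and \eqref{err} with $\omega_j$ in place of $\omega$. We keep the names $y_j,z_j,F_j,H_j$, and note that \eqref{onJ} holds for $\omega_j$ on $|\xi-\xi_j|\le3$.

\smallskip
\emph{Step 4: reduction to integrable errors.}
On $J=[t_0,t_1]$ put
\[
r^0(t)=\int_{t_0}^te^{i(t-t')\omega_j(D)}F_j\,dt',\qquad
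r(t)=r^0(t)-\frac{t-t_0}{|J|}e^{i(t-t_1)\omega_j(D)}r^0(t_1).
\]
Then $r$ vanishes at $t_0$ and $t_1$, and
\[
\|r\|_J+\|(\partial_t-i\omega_j(D))r-F_j\|_{L^1_JL^2_x}\les\|F_j\|_J^* .
\]
Let $y_j^\sharp=y_j-r$, and define $z_j^\sharp$ from $H_j$ in the same way. These functions are continuous on $[0,1]$ and have the original initial values. By \eqref{onJ} and $(N/T)^{1/2}\les N^{2\sigma}$, they solve the system of Step 3 with errors satisfying
\[
\|F_j^\sharp\|_{L^1_JL^2_x}\les\|F_j\|_J^*,\qquad
\|H_j^\sharp\|_{L^1_JL^2_x}\les\|H_j\|_J^*+N^\sigma\|F_j\|_J^*\|z_j\|_J .
\]
Hence, by \eqref{err} and Minkowski's inequality,
\begin{equation}\label{err2}
N^\sigma\sup_j\|F_j^\sharp\|_{L^1_tL^2_x}+\Big(\sum_j\|H_j^\sharp\|_{L^1_tL^2_x}^2\Big)^{1/2}\les\varepsilon e_N .
\end{equation}

\smallskip
\emph{Step 5: application of Theorem \ref{nls}.}
Let $\theta(x)=-12\xi_jc_j^{-1}\int_0^x\ell$, and write
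\[
y_j^\sharp=e^{i\theta(x)+i\xi_jx+i\omega(\xi_j)t}\,\Psi(x+c_jt,t).
\]
Transform $z_j^\sharp$ in the same way. The term $ic_j\theta'$ cancels $12i\xi_j\ell$. The other terms containing $\theta$ have relative size $O(b_j\|\theta'\|_{W^{1,\infty}})=O(\varepsilon N^{-3/5})$ in $L^2$, so \eqref{err2} persists. Up to these errors,
\[
\Psi_t=-ib_j\Psi_{xx}+6i\xi_j|\Psi|^2\Psi .
\]
The substitution $\Psi(x,t)=(T/3\xi_j)^{1/2}\,\bar\psi((T/b_j)^{1/2}x,Tt)$ produces the system of Theorem \ref{nls} on $[0,T]$. It multiplies the $L^\infty_tL^2_x$ norms of the solutions and the $L^1_tL^2_x$ norms of the errors by a common factor $\sim(N/T)^{1/4}\les N^\sigma$. Therefore
\[
\|\psi\|_{L^\infty_tL^2_x}\les\varepsilon,\qquad T\|f\|_{L^1_tL^2_x}\les\varepsilon Te_N\le\varepsilon .
\]
The theorem gives
\[
\|z_j^\sharp\|_{L^\infty_tL^2_x}\les T\big(\|z_j(0)\|_2+\|H_j^\sharp\|_{L^1_tL^2_x}\big).
\]
Square-sum in $j$, using \eqref{err2}, and using \eqref{err} for $z_j-z_j^\sharp$. As $\mu$ is real and $Te_N\le N^{-\delta/2}$, we obtain \eqref{goal}.
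\end{proof}

\section{Modified Energies for Global Well-posedness}

For $\nu=0$ the quantity $\int w^2$ is conserved. For $\nu\ne0$ we correct it twice. Let $\Lambda_3(m)$ be the integral of $m\,\hat w(\xi_1)\hat w(\xi_2)\hat w(\xi_3)$ over $\xi_1+\xi_2+\xi_3=0$, normalized by $\Lambda_3(1)=\int w^3$. With $a(\xi)=|\xi|\chi(\xi/\kappa)$, define
\[
m=\frac{\sum\xi_ia(\xi_i)}{\kappa\,\xi_1\xi_2\xi_3}-\frac4{\xi_*(2\kappa-i\xi_3)}\Big(1-\frac{\nu a(\xi_3)}{4\kappa^2}\Big),
\qquad \tilde m=\frac{(1-\chi(\xi_*))\,m}{3+2\nu/\xi_*},
\]
and
\[
\cE(w)=\int w^2-\frac\nu{4\kappa^2}\int w\,a(D)w-\nu\Lambda_3(\tilde m).
\]

\begin{lemma}[multiplier bounds]\label{mult}
We have $|m|+|\tilde m|\les\kappa^{-1}(\kappa+\xi_*)^{-1}$. Each smooth dyadic piece of $\tilde m$ with fixed signs is the Fourier transform of a measure whose mass obeys the same bound.
\end{lemma}

\begin{proof}
Let $\eta,\eta'$ be the moduli of the two frequencies of equal sign, so that $\xi_*=\eta+\eta'$. It suffices to prove the bound for all derivatives $(\eta\partial_\eta)^k(\eta'\partial_{\eta'})^lm$. For $\xi_*\le\kappa$ the leading terms cancel by \eqref{res}, and
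\[
m=\frac{-2i\kappa\xi_3+\nu|\xi_3|}{\kappa^2\xi_*(2\kappa-i\xi_3)} .
\]
For $\xi_*\ge\kappa$ the second term of $m$ is acceptable. With $p(\xi)=\xi^2\chi(\xi/\kappa)$, the first term equals
\[
\frac1{\kappa\xi_*}\int_0^1\!\int_0^1p''(t\eta+t'\eta')\,dt\,dt' .
\]
This is acceptable because $\xi^kp^{(k+2)}(\xi)=O(1)$ for each $k$.
\end{proof}

By Young's inequality, $|\Lambda_3(\tilde m)|\les\kappa^{-3/2}\|w\|_2^3$. For small $\|w\|_2$ we thus have $\cE(w)\sim\|w\|_2^2$, and the $L^2$ gradient of $\cE$ has norm $O(\|w\|_2)$.

\begin{lemma}[energy increment]\label{inc}
Under the hypothesis of Proposition \ref{short}{\rm(i)}, with $b=\sup_{t\le t_0}\|w(t)\|_2$,
\[
|\cE(w(t_0))-\cE(w(0))|\les|\nu|\big(\kappa^{-2/5}b^4+\kappa^{-2}b^3\big).
\]
\end{lemma}

\begin{proof}
We have $\|w^{t_0}\|_{S^0}\les b$. By \eqref{R1}, the total contribution of $\cR(w)$ is $O(|\nu|\kappa^{-2/5}b^4)$. The terms $6\kappa(w^2)'$ and $\cN_3$ do not affect $\int w^2$, so every other contribution contains a factor $\nu$, which we omit in the estimates.

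\emph{Cubic terms.} The first two summands of $\cE$ produce $i\nu\Lambda_3(\xi_1\xi_2\xi_3m)$. By \eqref{res}, the linear flow acting on the third summand cancels all of this except $i\nu\Lambda_3(\chi(\xi_*)\xi_1\xi_2\xi_3m)$, which is $O(\kappa^{-2}b^3)$.

\emph{Quartic terms.} These come from $\cN_3$ in the second summand and from $\cN_2$ in the third. Localize the four factors to homogeneous dyadic sizes, with smallest size $M$ and largest size $K$. Each piece is a superposition of integrals of products of four translates. We claim that its mass is
\[
O\Big(\frac K{\kappa+M}\log(2+K)\Big).
\]
For the second summand this follows from the size of $\kappa^{-2}\xi a(\xi)$. For the third, let $K'$ be the largest size in $\tilde m$, so that $M\le K'\les K$. Let $N'\les K'$ be the size of the frequency at which $\cN_2$ is inserted. Lemma \ref{mult} and the description of $B$ in the proof of Lemma \ref{rem} give the mass
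\[
\frac1{\kappa(\kappa+K')}\Big(\kappa N'+\frac{N'K}{\kappa+N'}\Big),
\]
and summing in $N'$ proves the claim.

Pieces with $K\le1$ or $M<K^{-10}$ sum to $O(\kappa^{-1}b^4)$ by Bernstein's inequality. For the others, \eqref{sum} bounds the space-time integral by $K^{-2/5-\delta/2}b^4$ if $M\sim K$. If $M\ll K$ there is a transversal pair, and the bound is $K^{-11/10}b^4$. The total is at most a constant times
\[
b^4\sum_{K\ge1}\Big(\frac{K^{3/5}}{\kappa+K}+\frac{\log^3(2K)}{\kappa K^{1/10}}\Big)\les\kappa^{-2/5}b^4 .
\]

\emph{Quintic terms.} These come from $\cN_3$ in the third summand. After summing in $N'$ their mass is $O(\kappa^{-1})$. Interpolating \eqref{sum} with $L^\infty_tL^2_x$, and using Bernstein's inequality at low frequencies, we get $\sum_M\|\dot P_Mw\|_{L^5_{t,x}}\les b$. So these terms are $O(\kappa^{-1}b^5)$.
\end{proof}

\begin{proposition}[a priori bound]\label{apr}
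There is $\varepsilon_1>0$ with the following property. If $k_0\ge1$ is dyadic and $q$ is a smooth solution of \eqref{q} with $\|q(0)\|_{H^s_{k_0}}\le\varepsilon_1$, then
\[
\sup_{0\le t\le k_0^{1/20}}\|q(t)\|_{H^s_{k_0}}\les\|q(0)\|_{H^s_{k_0}} .
\]
\end{proposition}

\begin{proof}
Let $t_1\le k_0^{1/20}$, and suppose that $A=\sup_{t\le t_1}\|q(t)\|_{H^s_{k_0}}$ is small. For dyadic $k\ge k_0$ let $w_k$ be the Miura variable with parameter $k$. By Lemma \ref{miura}, $\|w_k\|_{H^\sigma_k}\les A$, and
\begin{equation}\label{equiv}
\sum_{k\ge k_0}k^{2\sigma}\|w_k(t)\|_2^2\sim\sum_{k\ge k_0}k^{2\sigma}\|q(t)\|_{H^{-1}_k}^2\sim\|q(t)\|_{H^s_{k_0}}^2 .
\end{equation}

Take $\lambda=k^{-8/15}$. The function $w=\lambda w_k(\lambda x,\lambda^3t)$ solves \eqref{w} with $\kappa=\lambda k=k^{7/15}$ and with coefficient $\lambda\nu$. It satisfies $\|w\|_2\les\lambda^{1/2}k^{-\sigma}A$. Since $\sigma>1/5$, this gives $\|w\|_{H^\sigma}+\kappa\|w\|_2\les A$.

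Apply Lemma \ref{inc} on $O(\lambda^{-3}k_0^{1/20})$ consecutive intervals of length at most $1$, and undo the scaling. For $t\le t_1$ we get
\begin{align*}
\|w_k(t)\|_2^2&\les\|w_k(0)\|_2^2+k_0^{1/20}\lambda^{-3}\big(\kappa^{-2/5}\lambda^2k^{-4\sigma}A^4+\kappa^{-2}\lambda^{3/2}k^{-3\sigma}A^3\big)\\
&=\|w_k(0)\|_2^2+k_0^{1/20}\big(k^{26/75-4\sigma}A^4+k^{-2/15-3\sigma}A^3\big).
\end{align*}
After multiplication by $k^{2\sigma}$, both powers of $k$ are at most $k^{-4/75}$. As $4/75>1/20$, \eqref{equiv} yields $A^2\les\|q(0)\|_{H^s_{k_0}}^2+A^3$. A continuity argument in $t_1$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

Equation \eqref{q} is invariant under $(x,t)\mapsto(-x,-t)$, so we consider $t\ge0$. For $\lambda\le1$,
\[
\|q^\lambda(0)\|_{H^s}\le\lambda^{3/2+s}\|q(0)\|_{H^s}.
\]
For a bounded set of data we may therefore assume $|\nu|\le1$ and $\|q(0)\|_{H^s}\le\varepsilon_1$.

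For smooth solutions, apply Proposition \ref{apr} with $k_0\sim(1+t)^{20}$. Since $\|q\|_{H^s}\le k_0^{-s}\|q\|_{H^s_{k_0}}$ and $-20s<16$, this proves the growth bound of the theorem.

Now let $q^n$ be smooth solutions whose data converge in $H^s$, and fix $T$. We have $\sup_n\|q^n(0)\|_{H^s_{k_0}}\to0$ as $k_0\to\infty$. So Proposition \ref{apr} also gives
\begin{equation}\label{tail}
\lim_{K\to\infty}\sup_n\sup_{t\le T}\|P_{>K}q^n(t)\|_{H^s}=0 .
\end{equation}
We claim that $q^n$ is Cauchy in $C([0,T];H^s)$. By the growth bound and a further rescaling, we may assume that $\|q^n(t)\|_{H^s}\le\varepsilon_2$ on the whole interval, with $\varepsilon_2$ as small as we like. It then suffices to treat $[0,1]$ and iterate.

Let $w^n$ be the Miura variable with $\kappa=1$; then $w^n(0)$ converges in $H^\sigma$. For $K\ge2$ and $\theta\in[0,1]$, let $w^{n,K,\theta}$ be the solution with data
\[
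P_{\le K}w^n(0)+\theta P_{>K}w^n(0).
\]
By Lemma \ref{miura}, Proposition \ref{apr} with $k_0=1$, and Proposition \ref{short}(i), all these solutions exist on $[0,1]$ and have $S^\sigma$ norm $O(\varepsilon_2)$. Their $\theta$-derivatives solve the linearized equation with data $P_{>K}w^n(0)$. Proposition \ref{lin} gives
\[
\|w^n-w^{n,K,0}\|_{L^\infty_tL^2_x}\les\|P_{>K}w^n(0)\|_{H^\vartheta}\les K^{-2\delta}.
\]
For fixed $K$ the data $P_{\le K}w^n(0)$ converge in $H^\infty$, so $w^{n,K,0}$ converges by the smooth theory. Thus $w^n$ is Cauchy in $C([0,1];L^2)$, and $q^n$ is Cauchy in $C([0,1];H^{-1})$. With \eqref{tail}, the claim follows.

Interlacing two sequences shows that the limit depends only on the limit of the data. This defines the extension, and a diagonal argument shows that it is continuous. It is unique because $H^\infty$ is dense in $H^s$, and it inherits the growth bound.

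Finally, on each unit interval, \eqref{str} and \eqref{sum} give, uniformly in $n$,
\[
\|P_N\partial_xw^n\|_{L^\infty_xL^2_t}+\|P_Nw^n\|_{L^4_{t,x}}\les T_N^{1/2}N^{-\sigma}+N^{-1/10}\les N^{-1/10}.
\]
For each fixed $N$, the functions $P_Nw^n$ converge in $C_tH^\infty$. Hence $q^n=\partial_xw^n+2w^n+(w^n)^2$ converges in $L^2_{\rm loc}$ in space-time, and we may pass to the limit in \eqref{q}. Undoing the changes of variables completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{B} T. B. Benjamin, \emph{A new kind of solitary wave}, J. Fluid Mech. 245 (1992).
\bibitem{BS} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg-de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975).
\bibitem{BK} T. Buckmaster and H. Koch, \emph{The Korteweg-de Vries equation at $H^{-1}$ regularity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015).
\bibitem{CCR} A. Chapouto, S. Correia and J. P. Ramos, \emph{Gauge transform for the Korteweg-de Vries equation and well-posedness below the $H^{-1}$-scale}, arXiv:2601.15060.
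\bibitem{CGX} W. Chen, Z. Guo and J. Xiao, \emph{Sharp well-posedness for the Benjamin equation}, Nonlinear Anal. 74 (2011); arXiv:0910.5157.
\bibitem{Ch} B. Choi, \emph{Long-time continuum limits for twisted Schr\"odinger lattices}, arXiv:2609.34081.
\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations}, Amer. J. Math. 125 (2003).
\bibitem{CHT} M. Christ, J. Holmer and D. Tataru, \emph{Low regularity a priori bounds for the modified Korteweg-de Vries equation}, arXiv:1207.6738.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb T$}, J. Amer. Math. Soc. 16 (2003).
\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
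\bibitem{IL} M. Ifrim and T. Laurens, \emph{A-priori estimates for generalized Korteweg-de Vries equations in $H^{-1}(\R)$}, arXiv:2502.04614.
\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. 40 (1991).
\bibitem{KV} R. Killip and M. Vi\c{s}an, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. 190 (2019).
\bibitem{KVZ} R. Killip, M. Vi\c{s}an and X. Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018).
\bibitem{KT} H. Koch and D. Tataru, \emph{A priori bounds for the 1D cubic NLS in negative Sobolev spaces}, Int. Math. Res. Not. (2007).
\bibitem{KOT} H. Kozono, T. Ogawa and H. Tanisaka, \emph{Well-posedness for the Benjamin equations}, J. Korean Math. Soc. 38 (2001).
\bibitem{LW} Y. Li and Y. Wu, \emph{Global well-posedness for the Benjamin equation in low regularity}, arXiv:0910.4533.
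\bibitem{L} F. Linares, \emph{$L^2$ global well-posedness of the initial value problem associated to the Benjamin equation}, J. Differential Equations 152 (1999).
\bibitem{Liu} B. Liu, \emph{A-priori bounds for KdV equation below $H^{-3/4}$}, arXiv:1112.5177.
\bibitem{Mo} L. Molinet, \emph{A note on ill posedness for the KdV equation}, Differential Integral Equations 24 (2011).
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, \emph{Interaction between solitons in a stable medium}, Sov. Phys. JETP 37 (1973).
\end{thebibliography}

\end{document}
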